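\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{construction}{Estimator Construction}

\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\cM{\mathcal{M}}
\def\spo{\mathsf{Poi}}
\def\var{\mathsf{Var}}
\def\TV{\mathsf{TV}}
\def\ii{\mathrm{i}}

\begin{document}

\title{Minimax Estimation of the $L_1$ Distance:\\ A Short Proof in the Square-Root Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the minimax rates of Jiao, Han, and Weissman for estimating the $L_1$ distance between discrete distributions $P$ and $Q$. It covers the upper and the lower bounds, for every known $Q$ and for unknown $Q$. A Poisson count with mean $u^2$ can be converted exactly into the absolute value of a Gaussian variable with mean $u$. In this scale one explicit kernel does all the work: smoothing with it yields the estimators, and multiplying it by $1\pm\cos 2x$ yields the priors. Polynomial approximation, duality, sample splitting, and classification into regimes are not needed. The proof also removes the conditions linking the sample size $n$ to the alphabet size $S$. The minimax squared error is of order $\big(\sum_i q_i\wedge\sqrt{q_i/(n\ln(e/q_i))}\big)^2$ when $Q$ is known, and of order $1\wedge S/(n\ln S)$ when it is not.
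\end{abstract}

\section{Introduction}

\subsection{Problem formulation}

The $L_1$ distance $\|P-Q\|_1=\sum_{i=1}^S|p_i-q_i|$ determines how well two distributions can be told apart from one observation. We ask how accurately it can be estimated from data. Let $\cM_S$ be the set of distributions on $S\ge2$ symbols, and let $n\ge1$. As in~\cite{JHW}, sampling is Poissonized: the data are independent counts $X_i\sim\spo(np_i)$ and, if $Q$ is unknown, further independent counts $Y_i\sim\spo(nq_i)$. The minimax risks for known and unknown $Q$ are
\begin{align}
R_n(Q)&=\inf_{\hat L}\sup_{P\in\cM_S}\bE\big(\hat L(\mathbf X)-\|P-Q\|_1\big)^2,\\
R_{n,S}&=\inf_{\hat L}\sup_{P,Q\in\cM_S}\bE\big(\hat L(\mathbf X,\mathbf Y)-\|P-Q\|_1\big)^2.
\end{align}
We allow randomized estimators. By Jensen's inequality this changes neither risk.

Valiant and Valiant~\cite{VVlinear} showed that the sample size needed for constant accuracy is of order $S/\ln S$. The minimax rates were found by Jiao, Han, and Weissman~\cite[Thms.~2--4 and~6]{JHW}. For $n\ge2$, put
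\begin{align}
\Delta_n(Q)=\sum_{i=1}^S q_i\wedge\sqrt{\frac{q_i}{n\ln n}}.
\end{align}
Their main result states that
\begin{align}
R_n(Q)&\asymp_{c,C}\Delta_n(Q)^2
&&\text{if } c\ln S\le\ln n\le C\ln\big(\sqrt{n\ln n}\,\Delta_n(Q)\big),\label{eq.jhw1}\\
R_{n,S}\asymp_{c,C}\sup_{Q\in\cM_S}R_n(Q)&\asymp_{c,C}\frac{S}{n\ln n}
&&\text{if } n\ge\frac{cS}{\ln S}\text{ and }\ln n\le C\ln S.\label{eq.jhw2}
\end{align}
The plug-in estimator needs about $n\ln n$ samples to reach the same accuracy.

\subsection{Smoothing in the square-root scale}

The established route to such results goes back to Lepski, Nemirovski, and Spokoiny~\cite{LNS} and Cai and Low~\cite{CL}, and was developed for discrete distributions in~\cite{JVHW,WY}. Half of the sample locates each parameter. The other half estimates a polynomial that approximates the functional near that location. Lower bounds come from priors with matching moments, obtained by duality from best approximation. For the $L_1$ distance, small and large probabilities need different constructions in both bounds, and unknown $Q$ calls for bivariate approximation on regions that depend on the data~\cite{JHW}.

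Much of this work arises because the noise in a Poisson count depends on its mean. We use the parameter $u=\sqrt{np}$, in which the dependence disappears exactly. Throughout, $G$ denotes a $\mathcal N(0,1/2)$ variable.

\begin{lemma}\label{lem.gauss}
Let $u\ge0$ and $X\sim\spo(u^2)$. Given $X=k$, draw $Z>0$ with density $2z^{2k}e^{-z^2}/\Gamma(k+\frac12)$. Then $Z$ has the law of $|u+G|$.
\end{lemma}

This is the classical representation of a noncentral $\chi^2$ variable as a Poisson mixture~\cite[Ch.~29]{JKB}. The missing sign does no harm, since a function of $p$ is an even function of $u$.

The only other ingredient is the Jackson-type probability density
\begin{align}
\kappa(x)=c_0\left(\frac{\sin(x/6)}{x}\right)^6,
\end{align}
where $c_0$ is the normalizing constant. Let $\xi$ have density $\kappa$. Then $\bE\xi=0$ and $\bE\xi^4<\infty$, and we write $\sigma^2=\bE\xi^2$. The Fourier transform $\hat\kappa(t)=\bE e^{\ii t\xi}$ is a positive multiple of the sixfold convolution of the indicator of $[-\frac16,\frac16]$. It is therefore even, nonnegative, of class $C^4$, and zero outside $[-1,1]$. The compact support lets us exchange the noise $G$ for the smaller noise $\xi/T$, using the deconvolution kernel of Stefanski and Carroll~\cite{SC}.

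\begin{lemma}\label{lem.kernel}
For $T\ge1$, define
\begin{align}
K_T(a)=\frac1{2\pi}\int_{-T}^{T}\cos(ta)\,\hat\kappa(t/T)\,e^{t^2/4}\,dt.
\end{align}
Then $K_T$ is even, $\int K_T=1$, and $|K_T(a)|\lesssim e^{T^2/2}/(1+a^4)$. The convolution of $K_T$ with the density of $G$ is the density of $\xi/T$.
\end{lemma}

From these tools we obtain the following.
\begin{enumerate}
\item For known and for unknown $Q$, an optimal estimator is a sum of convolutions of the target function with $K_T$. In each case one elementary inequality bounds both the bias and the variance.
\item One explicit pair of priors, built from $(1\pm\cos2x)\kappa(x)$, gives the lower bound for every $Q$. Symbols of small mass are merged, so they need no construction of their own.
\item The bounds match for all $n$, $S$, and $Q$, and they imply \eqref{eq.jhw1} and \eqref{eq.jhw2}. In particular they give the rate beyond the range $\ln n\lesssim\ln S$, a restriction discussed in~\cite[Remark~1]{JHW}.
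\end{enumerate}

Sections~\ref{sec.known} and~\ref{sec.unknown} give the constructions and results for known and unknown $Q$, and Section~\ref{sec.compare} relates them to earlier work. Appendix~\ref{app.aux} records two standard testing inequalities. The theorems are proved in Appendix~\ref{app.thm} and the lemmas of the main text in Appendix~\ref{app.lem}.

\emph{Notation:} $a\lesssim b$ means $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Subscripts list any parameters on which the constants depend. Minimum, maximum, and positive part are written $\wedge$, $\vee$, and $(\cdot)_+$, and $\TV$ is total variation distance. For a nonnegative vector $P$, not necessarily of sum one, $\bP_P=\bigotimes_i\spo(np_i)$.

\section{Distance Estimation with Known $Q$}\label{sec.known}

The rate is expressed through
\begin{align}
\ell(q)=\ln\frac eq,\qquad \rho(q)=q\wedge\sqrt{\frac{q}{n\ell(q)}},\qquad D_n(Q)=\sum_i\rho(q_i),
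\end{align}
with $\rho(0)=0$. The function $\rho$ is increasing. Since $q\ell(q)$ increases from $0$ to $1$ on $(0,1]$, there is a unique $\tau\in(0,1]$ with $n\tau\ell(\tau)=1$. The minimum in $\rho(q)$ is attained by the first term for $q\le\tau$ and by the second for $q\ge\tau$. From $1\le\ell(q)\le1/q$ we also get
\begin{align}\label{eq.rho}
\frac{q}{\sqrt n}\le\rho(q)\le\sqrt{\frac qn},\qquad\text{and hence}\qquad D_n(Q)\ge\frac1{\sqrt n}.
\end{align}

\subsection{Construction of the optimal estimator}

We start from the identity $\|P-Q\|_1=2\sum_i(q_i-p_i)_+$ and smooth each term as a function of $\sqrt{np_i}$.

\begin{construction}\label{con.known}
Independently for each $i$ with $q_i>0$, draw $Z_i$ from $X_i$ as in Lemma~\ref{lem.gauss}, and let $T_i=(1+\frac14\ln\frac1{q_i})^{1/2}$. Define
\begin{align}
\hat L^{(1)}=2\sum_{i:\,q_i>0}\int\Big(q_i-\frac{(Z_i+a)^2}{n}\Big)_+K_{T_i}(a)\,da.
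\end{align}
\end{construction}

\begin{theorem}\label{thm.upper}
For all $n\ge1$ and $P,Q\in\cM_S$, we have $\bE(\hat L^{(1)}-\|P-Q\|_1)^2\lesssim D_n(Q)^2$.
\end{theorem}

\subsection{Minimax lower bound}

Merging symbols can only make the problem easier. This disposes of all masses below $\tau$.

\begin{lemma}\label{lem.merge}
For every $Q$ there is a distribution $Q'$, on an alphabet of at most $S$ symbols, whose masses are all at least $\tau$ and which satisfies $R_n(Q')\le R_n(Q)$ and $D_n(Q')\ge D_n(Q)/4$.
\end{lemma}

We perturb each remaining mass in the square-root scale, which keeps it nonnegative.

\begin{lemma}\label{lem.prior}
The functions $(1\pm\cos2x)\kappa(x)$ are probability densities. Let $\xi^\pm$ have these densities. For $q\in[\tau,1]$ and $M$ larger than a suitable absolute constant, put
\begin{align}
p^\pm=q\,\frac{(1+\varepsilon\xi^\pm)^2}{1+\varepsilon^2\sigma^2},\qquad\varepsilon=\frac{\rho(q)}{Mq}.
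\end{align}
Then, with constants that do not depend on $M$:
\begin{enumerate}
\item[(i)] $\bE p^\pm=q$ and $\var(p^\pm)\lesssim q/(M^2n)$;
\item[(ii)] $\bE|p^--q|-\bE|p^+-q|\gtrsim\rho(q)/M$;
\item[(iii)] the Poisson mixtures satisfy $\TV\big(\bE\,\spo(np^+),\bE\,\spo(np^-)\big)\lesssim q\,e^{-M^2/8}$.
\end{enumerate}
\end{lemma}

The bounds in (i) and (iii) are proportional to $q$, so their sums over the alphabet do not depend on $S$. The gaps in (ii) add up to $D_n(Q)/M$. This leads to the lower bound.

\begin{theorem}\label{thm.lower}
For all $n\ge1$, $S\ge2$, and $Q\in\cM_S$, we have $R_n(Q)\gtrsim D_n(Q)^2$.
\end{theorem}

Theorems~\ref{thm.upper} and~\ref{thm.lower} combine into the following result, which contains~\eqref{eq.jhw1}.

\begin{theorem}\label{thm.known}
For all $n\ge1$, $S\ge2$, and $Q\in\cM_S$,
\begin{align}
R_n(Q)\asymp\left(\sum_{i=1}^Sq_i\wedge\sqrt{\frac{q_i}{n\ln(e/q_i)}}\right)^2.
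\end{align}
In particular, $R_n(Q)\gtrsim\Delta_n(Q)^2$ for every $n\ge2$. If moreover $\ln n\le C\ln(\sqrt{n\ln n}\,\Delta_n(Q))$ for some $C>0$, then $R_n(Q)\asymp_C\Delta_n(Q)^2$.
\end{theorem}

\section{Distance Estimation with Unknown $Q$}\label{sec.unknown}

\subsection{Construction of the optimal estimator}

With $h(u,v)=|u^2-v^2|$ we have $\|P-Q\|_1=\frac1n\sum_ih(\sqrt{np_i},\sqrt{nq_i})$. We smooth $h$ in both variables.

\begin{construction}\label{con.unknown}
Fix $T\ge1$ and let
\begin{align}
\tilde h(z,w)=\iint h(z+a,w+b)K_T(a)K_T(b)\,da\,db.
\end{align}
For integers $k,l\ge0$, let $g(k,l)=\bE\tilde h(Z,W)$, where $Z$ and $W$ are drawn independently from the counts $k$ and $l$ as in Lemma~\ref{lem.gauss}. Define
\begin{align}
\tilde L=\frac1n\sum_{i=1}^S\big(g(X_i,Y_i)-g(0,0)\big),\qquad\hat L^{(2)}=0\vee(\tilde L\wedge2).
\end{align}
\end{construction}

\begin{theorem}\label{thm.upper2}
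If $1\le T^2\le1+\frac14\ln S$, then for all $n\ge1$ and $P,Q\in\cM_S$,
\begin{align}
\bE\big(\hat L^{(2)}-\|P-Q\|_1\big)^2\lesssim1\wedge\frac{S}{nT^2}.
\end{align}
\end{theorem}

Following~\cite{JHW}, we subtract $g(0,0)$ so that unobserved symbols contribute nothing. When $n\ge2$ and $\ln n\le C\ln S$, the choice $T^2=1+\frac{\ln n}{4C}$ is allowed. It gives risk $\lesssim_CS/(n\ln n)$ with an estimator that, like theirs, does not use $S$.

\subsection{Minimax rates}

The matching lower bound comes from uniform $Q$. The next result contains~\eqref{eq.jhw2}.

\begin{theorem}\label{thm.unknown}
For all $n\ge1$ and $S\ge2$,
\begin{align}
R_{n,S}\asymp\sup_{Q\in\cM_S}R_n(Q)\asymp1\wedge\frac{S}{n\ln S}.
\end{align}
In particular, for $n\ge2$, both risks are $\lesssim_CS/(n\ln n)$ if $\ln n\le C\ln S$, and both are $\gtrsim_cS/(n\ln n)$ if $n\ge cS/\ln S$.
\end{theorem}

\begin{remark}
The rates also hold for samples of fixed size $n$, once $n$ exceeds an absolute constant. Indeed, except with probability $e^{-\Omega(n)}$, a sample of size $\spo(2n)$ contains one of size $n$, which in turn contains one of size $\spo(n/2)$. The loss can be taken bounded, both rates are $\gtrsim1/n$, and doubling $n$ changes them by at most a constant factor.
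\end{remark}

\section{Comparison with Other Approaches}\label{sec.compare}

\subsection{Upper bounds}

After~\cite{JHW}, Hao and Orlitsky~\cite{HOunified,HOamp} gave estimators for general Lipschitz additive functionals, including the distance to a known $Q$. These still split the sample and use local best polynomial approximations. The proof here has no localization step, and so needs no tail bounds for misclassified symbols and no bounds on polynomial coefficients. It is shown in~\cite[Lemma~7]{JHW} that a single polynomial of degree $\asymp\ln n$ cannot approximate $|p-q|$ well enough along the whole diagonal. That obstruction does not apply to our approximant, which is a band-limited function of $(\sqrt{np},\sqrt{nq})$.

The statistic $\tilde L$ is a linear estimator in the sense of~\cite{VVlinear}. Unbiased estimation of a trigonometric approximation to $|x|$ in Gaussian noise is already used in~\cite{LNS}. Teh and Polyanskiy~\cite{TP} compare Poisson and Gaussian mixtures with a common bounded mixing distribution by complex analysis. Lemma~\ref{lem.gauss} differs in that it changes the parameter and is exact.

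Our estimators are not those of~\cite{JHW}, and we analyze only their risk. We make no claim about running time, whereas the estimators of~\cite{JHW,HOunified} run in nearly linear time.

\subsection{Lower bounds}

The lower bound of~\cite{JHW} uses two families of priors obtained by duality. One rests on Bernstein's theorem on approximating $|x|$. The other rests on an approximation lower bound for $(|x-a|-a)/x$, proved with Ditzian--Totik moduli of smoothness. Lemmas~\ref{lem.merge} and~\ref{lem.prior} replace both.

We keep the outer frame of~\cite{WY,JHW}: two product priors on vectors whose sum is close to one. The other devices also have precedents. Distinct laws whose characteristic functions agree on an interval are classical~\cite[Sec.~XV.2]{Feller}, and high-frequency perturbations are standard in lower bounds for deconvolution~\cite{Fan}. Valiant and Valiant~\cite{VVclt} applied Fourier analysis to Poisson probabilities as functions of the square root of the mean. The integral formula for $|x|$ used below was applied to closeness testing by Canonne and Sun~\cite{CS}. Random splitting of symbols, which underlies Lemma~\ref{lem.merge}, is a familiar reduction in distribution testing~\cite{DK}.

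\appendices

\section{Auxiliary Lemmas}\label{app.aux}

The first lemma is Le Cam's two-point inequality.

\begin{lemma}\label{lem.lecam}
For any laws $F_0,F_1$ of the data, real numbers $m_0,m_1$, and estimator $\hat L$,
\begin{align}
\bE_{F_0}(\hat L-m_0)^2+\bE_{F_1}(\hat L-m_1)^2\ge\tfrac12(m_0-m_1)^2\big(1-\TV(F_0,F_1)\big).
\end{align}
\end{lemma}
\begin{proof}
Integrate $(\hat L-m_0)^2+(\hat L-m_1)^2\ge\frac12(m_0-m_1)^2$ against $F_0\wedge F_1$, a measure of mass $1-\TV(F_0,F_1)$.
\end{proof}

\begin{lemma}\label{lem.tv}
Let $P'$ be a distribution and $P$ a nonnegative vector with $|p_i-p_i'|\le\eta p_i'$ for all $i$. Then $\TV(\bP_P,\bP_{P'})\le\eta\sqrt n$.
\end{lemma}
\begin{proof}
The Kullback--Leibler divergence of $\spo(\lambda)$ from $\spo(\mu)$ is $\lambda\ln(\lambda/\mu)-\lambda+\mu\le(\lambda-\mu)^2/\mu$. The sum over coordinates is at most $n\eta^2$. Apply Pinsker's inequality.
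\end{proof}

\section{Proofs of Main Theorems}\label{app.thm}

\subsection{Proof of Theorem~\ref{thm.upper}}

Fix a symbol with $q>0$ and drop its index. Put $u=\sqrt{np}$ and $f(x)=(q-x^2/n)_+$, so that $f(u)=(q-p)_+$. The function $f$ takes values in $[0,q]$ and has Lipschitz constant $2\sqrt{q/n}$. Since $\ell(q)\le4T^2$,
\begin{align}\label{eq.inc1}
|f(u+a)-f(u)|\le q\wedge2|a|\sqrt{q/n}\le(1+4T|a|)\,\rho(q).
\end{align}

The symbol contributes $2\tilde f(Z)$ to $\hat L^{(1)}$, where $\tilde f(z)=\int f(z+a)K_T(a)\,da$. As $\tilde f$ is even, $\tilde f(Z)$ has the law of $\tilde f(u+G)$ by Lemma~\ref{lem.gauss}. By Lemma~\ref{lem.kernel}, its mean is $\bE f(u+\xi/T)$. So \eqref{eq.inc1} gives
\begin{align}
|\bE\tilde f(Z)-f(u)|\le(1+4\bE|\xi|)\,\rho(q).
\end{align}
Next, $\int K_T=1$, so \eqref{eq.inc1} and the bound on $|K_T|$ give
\begin{align}
|\tilde f(u+G)-f(u)|\le\rho(q)\int(1+4T|G+a|)\,|K_T(a)|\,da\lesssim e^{T^2}(1+|G|)\,\rho(q).
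\end{align}
Thus $\var(\tilde f(Z))\lesssim e^{2T^2}\rho(q)^2=e^2\rho(q)^2/\sqrt q\lesssim\rho(q)/\sqrt n$, by \eqref{eq.rho}.

Summing over the independent symbols, $\hat L^{(1)}$ has absolute bias $\lesssim D_n(Q)$ and variance $\lesssim D_n(Q)/\sqrt n\le D_n(Q)^2$. \qed

\subsection{Proof of Theorem~\ref{thm.lower}}

We first show that $R_n(Q)\gtrsim1/n$. Choose $j$ with $q_j\le\frac12$ and let $P_t=(1-t)Q+t\delta_j$, where $\delta_j$ is the point mass at $j$. Then $\|P_t-Q\|_1=2t(1-q_j)$, and $|P_t-P_{1/2}|\le|2t-1|P_{1/2}$ coordinatewise. Take $t=\frac12+\frac1{4\sqrt n}$. The distances of $P_t$ and $P_{1/2}$ from $Q$ differ by at least $\frac1{4\sqrt n}$, while $\TV(\bP_{P_t},\bP_{P_{1/2}})\le\frac12$ by Lemma~\ref{lem.tv}. Lemma~\ref{lem.lecam} gives the claim.

It now suffices to prove
\begin{align}\label{eq.goal}
D_n(Q)^2\lesssim R_n(Q)+\frac1n.
\end{align}
We do so for alphabets of any size, including one. By Lemma~\ref{lem.merge}, we may then assume that $q_i\ge\tau$ for all $i$.

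Let $P^\pm$ have independent coordinates $p_i^\pm$, given by Lemma~\ref{lem.prior} with $q=q_i$. Put
\begin{align}
m^\pm=\bE\|P^\pm-Q\|_1,\qquad N^\pm=\sum_ip_i^\pm,\qquad\bar P^\pm=P^\pm/N^\pm.
\end{align}
Almost surely $N^\pm>0$, so $\bar P^\pm$ is a distribution. By (ii), $m^--m^+\gtrsim D_n(Q)/M$. By (i) and independence, both $\bE(N^\pm-1)^2$ and $\var(\|P^\pm-Q\|_1)$ are at most $\sum_i\var(p_i^\pm)\lesssim1/(M^2n)$.

Coordinatewise, $|P^\pm-\bar P^\pm|=|N^\pm-1|\,\bar P^\pm$. The triangle inequality and Lemma~\ref{lem.tv} therefore give, respectively,
\begin{align}\label{eq.norm}
\bE\big(\|\bar P^\pm-Q\|_1-m^\pm\big)^2\lesssim\frac1n,\qquad
\bE\,\TV(\bP_{P^\pm},\bP_{\bar P^\pm})\le\sqrt n\,\bE|N^\pm-1|\lesssim\frac1M.
\end{align}

Let $F^\pm=\bE\,\bP_{\bar P^\pm}$ be the law of the data under the prior $\bar P^\pm$. The unnormalized mixtures $\bE\,\bP_{P^+}$ and $\bE\,\bP_{P^-}$ are product measures, so by (iii) their distance is $\lesssim\sum_iq_ie^{-M^2/8}=e^{-M^2/8}$. Together with \eqref{eq.norm} and the convexity of $\TV$, this gives $\TV(F^+,F^-)\lesssim1/M+e^{-M^2/8}$. Fix $M$ to be an absolute constant large enough that $\TV(F^+,F^-)\le\frac12$. For any estimator $\hat L$, Lemma~\ref{lem.lecam} and \eqref{eq.norm} yield
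\begin{align}
D_n(Q)^2\lesssim\sum_\pm\bE_{F^\pm}(\hat L-m^\pm)^2\lesssim\sup_P\bE_P\big(\hat L-\|P-Q\|_1\big)^2+\frac1n.
\end{align}
This proves \eqref{eq.goal}. \qed

\subsection{Proof of Theorem~\ref{thm.known}}

By Theorems~\ref{thm.upper} and~\ref{thm.lower}, it remains to compare $D_n(Q)$ with $\Delta_n(Q)$ for $n\ge2$. If $q\le\tau$, then $\rho(q)=q$. If $q>\tau$, then $1\le nq\ell(q)\le2n\sqrt q$, so $\ell(q)\lesssim\ln n$. Hence $D_n(Q)\gtrsim\Delta_n(Q)$.

The additional hypothesis says that $\Delta_n(Q)\ge n^{1/C}/\sqrt{n\ln n}$. Symbols with $q_i\le n^{-1/C}$ have $\ell(q_i)\ge(\ln n)/C$, so they contribute $\lesssim_C\Delta_n(Q)$ to $D_n(Q)$. Every other symbol has $\rho(q_i)\le\sqrt{q_i/n}\le q_in^{1/(2C)}/\sqrt n$. These contribute at most $n^{1/(2C)}/\sqrt n\lesssim_C\Delta_n(Q)$ in total. \qed

\subsection{Proof of Theorem~\ref{thm.upper2}}

Fix a symbol, drop its index, and put $u=\sqrt{np}$ and $v=\sqrt{nq}$. The counterpart of \eqref{eq.inc1} is
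\begin{align}\label{eq.inc2}
|h(u+a,v+b)-h(u,v)|\le2u|a|+2v|b|+a^2+b^2.
\end{align}
By Lemma~\ref{lem.kernel}, $\int(1+a^2)|K_T(a)|\,da\lesssim e^{T^2/2}$, so all integrals below converge absolutely.

Draw $Z,W$ from $X,Y$ as in Lemma~\ref{lem.gauss}, so that $g(X,Y)=\bE[\tilde h(Z,W)\mid X,Y]$. Since $\tilde h$ is even in each variable, $\tilde h(Z,W)$ has the law of $\tilde h(u+G,v+G')$, where primes denote independent copies. By Lemma~\ref{lem.kernel}, its mean is $\bE h(u+\xi/T,v+\xi'/T)$. So \eqref{eq.inc2} gives
\begin{align}
|\bE g(X,Y)-h(u,v)|\lesssim\frac{u+v}T+\frac1{T^2}.
\end{align}
The case $u=v=0$ shows that $|g(0,0)|\lesssim1/T^2$. Since $\int K_T=1$, \eqref{eq.inc2} also gives
\begin{align}
|\tilde h(u+G,v+G')-h(u,v)|\lesssim e^{T^2}(1+u+v)(1+G^2+G'^2).
\end{align}
Hence $\var(g(X,Y))\le\var(\tilde h(Z,W))\lesssim e^{2T^2}(1+u^2+v^2)\lesssim\sqrt S\,(1+np+nq)$.

Now sum over the symbols, and write $r=S/(nT^2)$. Using $\sum_i(u_i+v_i)\le2\sqrt{nS}$ and $T^4\lesssim\sqrt S$, we obtain
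\begin{align}
\big|\bE\tilde L-\|P-Q\|_1\big|\lesssim\sqrt r+r,\qquad
\var(\tilde L)\lesssim\frac{\sqrt S\,(n+S)}{n^2}=\frac{T^2r+T^4r^2}{\sqrt S}\lesssim r+r^2.
\end{align}
Clipping to $[0,2]$ does not increase the error and bounds it by $2$. The risk of $\hat L^{(2)}$ is therefore $\lesssim1\wedge(r+r^2)\lesssim1\wedge r$. \qed

\subsection{Proof of Theorem~\ref{thm.unknown}}

When $Q$ is known, $\mathbf Y$ can be simulated, so $R_n(Q)\le R_{n,S}$. Theorem~\ref{thm.lower} for uniform $Q$ and Theorem~\ref{thm.upper2} with $T^2=1+\frac14\ln S$ give
\begin{align}
1\wedge\frac{S}{n\ln(eS)}\lesssim\sup_{Q\in\cM_S}R_n(Q)\le R_{n,S}\lesssim1\wedge\frac S{n\ln S}.
\end{align}
The two ends are of the same order, since $S\ge2$. The upper bound under $\ln n\le C\ln S$ is immediate. If $n\ge cS/\ln S$, then $S/(n\ln S)\le1/c$. Also $n\ge c\sqrt S$, so $\ln S\lesssim_c\ln n$ for $n\ge2$. These two facts give the stated lower bound. \qed

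\section{Proofs of Main Lemmas}\label{app.lem}

\subsection{Proof of Lemma~\ref{lem.gauss}}

Since $k!\,\Gamma(k+\frac12)=\sqrt\pi\,(2k)!/4^k$, the density of $Z$ at $z>0$ is
\begin{align}
\sum_{k\ge0}\frac{e^{-u^2}u^{2k}}{k!}\cdot\frac{2z^{2k}e^{-z^2}}{\Gamma(k+\frac12)}
=\frac{2e^{-u^2-z^2}}{\sqrt\pi}\cosh(2uz)
=\frac{e^{-(z-u)^2}+e^{-(z+u)^2}}{\sqrt\pi}.
\end{align}
This is the density of $|u+G|$. \qed

\subsection{Proof of Lemma~\ref{lem.kernel}}

The function $\psi(t)=\hat\kappa(t/T)e^{t^2/4}$ is even, of class $C^4$, and supported in $[-T,T]$, and $|\psi|+|\psi^{(4)}|\lesssim T^4e^{T^2/4}$. Four integrations by parts give $(1+a^4)|K_T(a)|\lesssim T^5e^{T^2/4}\lesssim e^{T^2/2}$. By Fourier inversion, the even function $K_T$ has transform $\psi$, so $\int K_T=\psi(0)=1$. Convolving with the density of $G$ multiplies the transform by $e^{-t^2/4}$. The result is $\hat\kappa(t/T)$, the characteristic function of $\xi/T$. \qed

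\subsection{Proof of Lemma~\ref{lem.merge}}

As long as two symbols have mass below $\tau$, merge them. A symbol formed in this way has mass $q<2\tau$, so $\rho(q)\ge\rho(q/2)=q/2$. Its original constituents contributed at most $q$ to $D_n(Q)$. The whole process therefore loses at most a factor of two in $D_n$. If one symbol of mass below $\tau$ remains, merge it with any other symbol; there is one, because $\tau\le1$. Since $\rho$ is increasing, this loses at most another factor of two. Call the result $Q'$.

Each symbol of $Q'$ is a block $B$ of original symbols. Given counts from a distribution $P'$ on the blocks, send each observation in $B$ independently to $i\in B$ with probability $q_i/Q'(B)$. This produces independent Poisson counts from the distribution $p_i=P'(B)\,q_i/Q'(B)$, and $\|P-Q\|_1=\|P'-Q'\|_1$. Any estimator for $Q$ thus yields one for $Q'$ with no larger maximum risk. \qed

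\subsection{Proof of Lemma~\ref{lem.prior}}

The nonnegative functions $(1\pm\cos2x)\kappa(x)$ have Fourier transforms
\begin{align}
\hat\kappa(t)\pm\tfrac12\big(\hat\kappa(t-2)+\hat\kappa(t+2)\big),
\end{align}
which equal $\hat\kappa(t)$ on $[-1,1]$. They are therefore probability densities with mean $0$ and variance $\sigma^2$. Being at most $2\kappa$, they have finite fourth moments. The identity $|x|=\frac2\pi\int_0^\infty(1-\cos tx)\,t^{-2}\,dt$ gives
\begin{align}
\gamma:=\bE|\xi^-|-\bE|\xi^+|=\frac2\pi\int_1^3\frac{\hat\kappa(t-2)}{t^2}\,dt>0.
\end{align}

Let $M\ge\max\{3,\sigma,4\sigma^2/\gamma\}$. Then $\varepsilon\le1/M$, and $\beta:=1+\varepsilon^2\sigma^2$ lies in $[1,2]$. Expanding the square,
\begin{align}\label{eq.expand}
p^\pm-q=\frac{\rho(q)}{M\beta}\Big(2\xi^\pm+\varepsilon\big((\xi^\pm)^2-\sigma^2\big)\Big).
\end{align}
The bracket has mean zero and bounded variance, and $\rho(q)^2\le q/n$. This proves (i). Since $\bE|(\xi^\pm)^2-\sigma^2|\le2\sigma^2$, \eqref{eq.expand} also gives
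\begin{align}
\bE|p^--q|-\bE|p^+-q|\ge\frac{\rho(q)}{M\beta}\,(2\gamma-4\varepsilon\sigma^2)\ge\frac{\gamma\rho(q)}{2M},
\end{align}
which is (ii).

For (iii), write $np^\pm=(w+\xi^\pm/T)^2$ with $w=\sqrt{nq/\beta}$ and $T=1/(w\varepsilon)$. Because $q\ge\tau$, we have $\rho(q)^2=q/(n\ell(q))$, and so $T^2=\beta M^2\ell(q)$. The Poisson probabilities $\pi_k(z)=e^{-z^2}z^{2k}/k!$ are entire functions of $z$, and
\begin{align}\label{eq.growth}
\sum_{k\ge0}|\pi_k(z)|=e^{|z|^2-\operatorname{Re}(z^2)}=e^{2(\operatorname{Im}z)^2},\qquad
|\kappa(z)|\le\frac{c_0\,e^{|\operatorname{Im}z|}}{|z|^6}.
\end{align}
The total variation distance in (iii) equals
\begin{align}
\sum_{k\ge0}\left|\int\pi_k\Big(w+\frac xT\Big)\kappa(x)\cos2x\,dx\right|
\le\sum_{k\ge0}\left|\int\pi_k\Big(w+\frac xT\Big)\kappa(x)\,e^{2\ii x}\,dx\right|.
\end{align}
Each integrand on the right is entire and, by \eqref{eq.growth}, tends to zero uniformly at both ends of any horizontal strip. By Cauchy's theorem we may replace $x$ by $x+\ii y$, where $y=T^2/4\ge1$. Then \eqref{eq.growth} bounds the sum by
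\begin{align}
c_0\,e^{2y^2/T^2+y-2y}\int\frac{dx}{(x^2+1)^3}\lesssim e^{-T^2/8}\le\Big(\frac qe\Big)^{M^2/8}\le q\,e^{-M^2/8}.
\end{align}
This proves (iii). \qed

\end{document}
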